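\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide,cite,hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cZ{{\cal Z}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\TeV}{\mbox{ TeV}}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\textbf{The Minimal Unnatural Composite Higgs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Unnatural composite Higgs models accept a tuned electroweak scale, and provide gauge coupling unification and a pseudo Nambu-Goldstone boson (pNGB) dark matter candidate. The smallest such model has been taken to be $SU(7)/SU(6)\times U(1)$, with twelve pNGBs and a symmetry breaking scale $f\lesssim100$--1000~TeV\@. We sharpen both statements. We classify all compact coset spaces whose pNGBs are one $\bf5$ of an unbroken $SU(5)$ and any number of singlets, and find that a stable singlet needs only eleven pNGBs. 't~Hooft anomaly matching then fixes the least number of composite fermions for every candidate with at most twelve. It excludes the fermion spectrum of the original model, whose unique smallest replacement is a complete $\bf21$ of $SU(7)$. We construct this model, and also a smaller one based on $SU(6)\times O(2)$, which has the fewest possible pNGBs and, given that number, the fewest exotic fermions. In the $SU(7)$ model, a singlet that freezes out as the lightest exotic state satisfies the relic density and LZ constraints only if $f\lesssim23$~TeV at leading order, or 42~TeV if higher orders double its derivative coupling.
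\end{abstract}

\tableofcontents

\section{Introduction}

The flavour and precision-electroweak constraints on a composite Higgs fade away once the global symmetry of the strong sector is broken at a scale $f\gtrsim10$~TeV\@. The electroweak scale must then be tuned, but the strong sector remains useful. If it preserves an $SU(5)$ symmetry and produces the right-handed top quark, $t^c$, as a massless bound state, the Standard Model (SM) gauge couplings unify to good accuracy~\cite{ACS,FSV}. If its pseudo Nambu-Goldstone bosons (pNGBs) include a stable singlet, it also supplies dark matter~\cite{FPRU}.

Barnard, Gherghetta, Ray and Spray combined these ideas in the unnatural composite Higgs model~\cite{BGRS}. They identified $SU(7)/SU(6)\times U(1)$ as the smallest suitable coset space and placed $t^c$ in a massless $\bf15$ of $SU(6)$. The other twelve members of this multiplet pair with elementary fermions to form ``top companions''. From the accuracy of unification they inferred $f\lesssim100$--1000~TeV\@. The subsequent collider study~\cite{BCGS} uses the same minimal model and quotes $f\lesssim500$~TeV, and we know of no later improvement on either point.

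There are three reasons to revisit these conclusions. First, minimality was argued by eliminating two smaller candidates, and not by a classification. Second, massless composite fermions cannot be chosen freely, as they must reproduce the 't~Hooft anomalies of the strong sector~\cite{tHooft}. Third, the dark matter window of ref.~\cite{BGRS}, $180\mbox{ GeV}\lesssim m_S\lesssim10$~TeV, was derived from the renormalisable Higgs portal alone, and that mechanism is now excluded in this range by LZ~\cite{LZ,EH}. We address all three, with the following results.
\begin{itemize}
\item\textbf{Coset spaces:} Those with one Higgs $\bf5$ and any number of singlets fall into two families, which include every unified coset space with fewer than twenty pNGBs. The least number of pNGBs that allows a stable singlet is eleven. The coset space of ref.~\cite{BGRS} remains the smallest if the broken group is required to be connected and simple.
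\item\textbf{Anomalies:} No strong sector can break $SU(7)$ to $SU(6)\times U(1)$ and leave a $\bf15$ as its only massless fermion multiplet. At least 21 Weyl fermions are needed, and the only solution with that number is the $\bf21$ of $SU(7)$.
\item\textbf{Minimal model:} The pattern $SU(6)\times O(2)\to U(5)\times Z_2$ gives an anomaly-matched model with eleven pNGBs and twelve top companions. It has all SM Yukawa couplings, a stable proton, the one-loop unification of ref.~\cite{BGRS} and thermal dark matter compatible with LZ\@.
\item\textbf{Upper bound on $f$:} In the anomaly-matched $SU(7)$ model, a singlet that is the lightest exotic state must rely on a derivative coupling to annihilate. This coupling is fixed by the geometry and falls as $1/f^2$, which leads to $f\lesssim23$~TeV\@. The bound is between 4 and 40 times lower than the one from unification.
\end{itemize}

Several ingredients are taken from earlier work. The anomaly conditions for sigma models are those of refs.~\cite{MMN,AGG,BNY}, and anomaly matching was applied to top partners in ref.~\cite{CP}. Unified models based on $SO(11)/SO(10)$ and $SU(6)/SU(5)$ were built in refs.~\cite{FSV,NT}, and $SO(12)/SO(11)$ is mentioned as an alternative in ref.~\cite{BGRS}. The use of a reflection to stabilise a pNGB, and annihilation through a derivative portal, appear in ref.~\cite{FPRU}; see ref.~\cite{BRSW} for a complex singlet. A separate circle factor was used, without unification, in refs.~\cite{GNY,CGS}. We also borrow the ideas of a pNGB leptoquark~\cite{Gripaios}, of a baryon number that lies partly in the unified group~\cite{FSV}, and of dark matter annihilating to leptoquarks~\cite{CKLR,DEramo}.

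Section~\ref{sec:GF} gives the classification and the anomaly constraints. The two models are constructed in section~\ref{sec:MM}. Section~\ref{sec:DM} treats dark matter and derives the bound on $f$, section~\ref{sec:ES} describes the decays of the exotic states, and section~\ref{sec:CO} concludes. The proof of the classification and the details of the pNGB potential are in the appendices.

\section{General features of unified composite Higgs models\label{sec:GF}}

Let the strong sector have a compact global symmetry group $G$, not necessarily connected, that is spontaneously broken to $H$. We make three assumptions, all of which are also made in the model of ref.~\cite{BGRS}.
\begin{enumerate}
\item The SM gauge group is embedded in the usual way in an $SU(5)\subset H$, which lies in a single simple factor of $G$.\footnote{The last condition matters only for counting fermions. Without it one could add a second, unbroken $SU(5)$ factor to $G$, place $t^c$ in its $\bf10$, and embed the SM diagonally.}
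\item The pNGBs consist of one complex ${\bf5}=(T,D)$, containing a colour triplet and the Higgs doublet, and some number of singlets.
\item When the strong sector is decoupled from the elementary fields, its only other massless states are Weyl fermions, and these include $t^c$.
\end{enumerate}
The second assumption is automatic for a pNGB Higgs if there are fewer than twenty pNGBs. The $\bf5$ has real dimension ten, and every other non-trivial real representation of $SU(5)$ without singlets has dimension at least twenty.

\subsection{Coset spaces}

We prove in appendix~\ref{app:class} that $G/H$ is locally one of
\be\label{eq:class}
\frac{SO(n+1)}{SO(n)}\times\frac{G'}{H'}\quad(n\ge10),\qquad\qquad
\frac{SU(n+1)\times G'}{SU(n)\times H'}\quad(n\ge5).
\ee
Here $G'$ commutes with $SU(5)$. In the second family $H'$ is a subgroup of $U(1)_\cZ\times G'$, where
\be
\cZ={\rm diag}(1,\ldots,1,-n)
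\ee
is a generator of $SU(n+1)$. When $\cZ$ is unbroken the space is a product with the factor $SU(n+1)/U(n)$, where $U(n)$ stands for $S(U(n)\times U(1))$. Table~\ref{tab:cosets} lists all cases with one or two singlets.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
Coset space & pNGBs & Stabilising & Composite & Top\\
 & & symmetry & fermions & companions\\\hline
$SU(6)/SU(5)$ & 11 & none & 10 & 7\\
$[SU(6)/U(5)]\times S^1$ & 11 & reflection & 15 & 12\\
$[SO(11)/SO(10)]\times S^1$ & 11 & reflection & 16 & 13\\
$SO(12)/SO(11)$ & 11 & reflection & 32 & 29\\\hline
$[SU(6)/SU(5)]\times S^1$ & 12 & reflection & 10 & 7\\
$[SU(6)/U(5)]\times M_2$ & 12 & $U(1)$ or discrete & 15 & 12\\
$[SO(11)/SO(10)]\times M_2$ & 12 & $U(1)$ or discrete & 16 & 13\\
$SU(7)/U(6)$ & 12 & $U(1)$ & 21 & 18\\
$[SO(12)/SO(11)]\times S^1$ & 12 & reflection & 32 & 29\\
$SO(13)/SO(12)$ & 12 & $U(1)$ & 32 & 29\\\hline
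\end{tabular}
\caption{The local forms of all unified coset spaces with one or two singlets. $M_2$ is a two-sphere or a two-torus, and $SU(6)/SU(5)$ includes variants such as $U(6)/U(5)$. A reflection requires $G$ to be extended, e.g.\ by using $O(2)$ or $O(12)$. The last two columns give the least numbers allowed by the matching of perturbative anomalies.\label{tab:cosets}}
\end{table}

A singlet can be stabilised by a symmetry only if some $h\in H$ acts on it non-trivially and commutes with the SM gauge group. (A symmetry that acts on the gauge group by an inner automorphism can be combined with a gauge transformation, and the chiral SM fermions break the outer automorphisms.) Clearly eleven pNGBs are needed, and with exactly eleven there are three cases.

For $SU(6)/SU(5)$ and its variants the singlet lies along $\cZ$. The element $h$ acts on $\fr{su}(6)$ by an automorphism that fixes hypercharge. This cannot be an outer automorphism, since the hypercharges in the $\bf6$ are not symmetric under a change of sign. It is therefore conjugation by a matrix that commutes with hypercharge, and any such matrix commutes with $\cZ$. The singlet is not stabilised, in agreement with ref.~\cite{BGRS}.

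For $SO(12)/SO(11)$, an element ${\rm diag}(A,\det A)$ of $SO(12)$ acts on the pNGBs as $(\det A)A$, which has unit determinant. If it commutes with the SM it multiplies $T$ and $D$ by phases, so it must fix the singlet. A reflection in $O(12)$, on the other hand, reverses the singlet alone.

For a circle factor the singlet lies along a central generator, on which a connected $G$ acts trivially. The reflection in $O(2)$ reverses it.

The minimum is therefore eleven pNGBs, rising to twelve if $G$ is connected. If the broken group is also simple, only $SU(7)/U(6)$ and $SO(13)/SO(12)$ remain. This is the precise sense in which the coset space of ref.~\cite{BGRS} is minimal. Unification requires neither restriction, as the unbroken $SU(5)$ already makes the strong sector's contribution to the running universal.

\subsection{Anomaly matching}

Switch off all couplings to the elementary fields. The Nambu-Goldstone bosons can be given an $H$-invariant mass, so they do not contribute to the anomalies of $H$. These anomalies come entirely from the massless fermions, and they must equal the restriction to $H$ of the anomalies of $G$~\cite{tHooft,MMN,AGG,BNY}.

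This is a strong constraint when $SU(n+1)$ is broken to $U(n)$. The group $SU(n+1)$ has no mixed gravitational anomaly, and its cubic anomaly is a multiple of that of the fundamental, ${\bf n}_1\oplus{\bf1}_{-n}$. Let the $j$th massless $SU(n)$ multiplet have $\cZ$ charge $z_j$, dimension $d_j$, Dynkin index $\ell_j$ and cubic anomaly $A_j$, normalised so that $\ell=A=1$ for the fundamental. The $SU(n)^3$ and $SU(n)^2\cZ$ anomalies must then be equal, and the trace of $\cZ$ must vanish:
\be\label{eq:match}
\sum_jA_j=\sum_j\ell_jz_j,\qquad\qquad\sum_jd_jz_j=0.
\ee
The charges are also quantised. Since $\exp(2\pi i\cZ/n)$ generates the centre of $SU(n)$, a tensor with $p$ fundamental indices has
\be\label{eq:quant}
z\equiv p\pmod n.
\ee

The massless multiplet of ref.~\cite{BGRS} is a ${\bf15}_{-4}$, with $A=2$ and $\ell=4$. For it the two conditions in eq.~\eqref{eq:match} read $2=-16$ and $-60=0$, so both fail. Extra massless singlets cannot repair the first. Neither can the external $U(1)$ symmetries of that model, as the argument involves only $SU(7)$ currents. One could avoid the constraint by breaking $\cZ$ spontaneously, but that changes the coset space and adds a thirteenth pNGB\@.

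We now find the smallest solutions for $n=5,6$. Suppose that there are at most $n(n+1)/2$ Weyl fermions. Up to conjugation, the irreducible representations that are small enough are ${\bf1},{\bf5},{\bf10},{\bf15}$ for $SU(5)$ and ${\bf1},{\bf6},{\bf15},{\bf20},{\bf21}$ for $SU(6)$~\cite{Slansky}. Only the two-index antisymmetric tensor and the $\bf20$ contain $t^c=(\overline{\bf3},{\bf1})_{-2/3}$.

The $\bf20$ leaves room for at most one singlet. It has $A=0$ and $\ell=6$, so eq.~\eqref{eq:match} gives $z=0$, contrary to eq.~\eqref{eq:quant}. The antisymmetric tensor has $A=n-4$, $\ell=n-2$ and $z\equiv2\pmod n$, and leaves room for $n$ more fermions. If all other fermions are singlets then $z=(n-4)/(n-2)$, which is not an integer. The remainder must therefore be one $\bf n$ or $\overline{\bf n}$, with some charge $z'$. Eq.~\eqref{eq:match} gives
\be
z'=-\frac{n-1}{2}z,\qquad\qquad\frac{n-3}{2}z=n-4\pm1,
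\ee
with the lower sign for $\overline{\bf n}$. That sign yields $z=0$ for $n=5$ and $z=2/3$ for $n=6$, both of which are forbidden. The upper sign yields $z=2$ and $z'=1-n$. Hence the unique smallest spectra are
\be\label{eq:minspec}
{\bf10}_2\oplus{\bf5}_{-4}={\bf15}\mbox{ of }SU(6),\qquad\qquad
{\bf15}_2\oplus{\bf6}_{-5}={\bf21}\mbox{ of }SU(7).
\ee
Both are complete representations of the broken group. All their $H$ anomalies, including global ones, are thus restrictions of $G$ anomalies, and no further condition arises.\footnote{The $\bf21$ also solves the matching conditions of the $SU(3)$ gauge theory with one sextet and seven antitriplets~\cite{BY}. We make no claim that this theory has the required vacuum.}

The other entries in table~\ref{tab:cosets} are simpler. The smallest representations containing $t^c$ are the $\bf10$ of $SU(5)$, the $\bf16$ of $SO(10)$ and the $\bf32$ of $SO(11)$ or $SO(12)$. Their perturbative anomalies always match. These orthogonal groups have no cubic invariant, while the cubic invariant of $SU(5)$, and the quadratic invariants that enter mixed anomalies with external $U(1)$'s, all extend to the larger group.

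\subsection{Top companions and unification}

Each massless composite fermion other than $t^c$ needs an elementary Dirac partner. Up to complete $SU(5)$ multiplets, the elementary fields are then those of the SM with the Higgs doublet, $t^c$ and the conjugate of $t^c$ subtracted. The differences between the one-loop beta-function coefficients are therefore the same for every row of table~\ref{tab:cosets}~\cite{ACS,BGRS},
\be
b_1-b_2=\frac{94}{15},\qquad\qquad b_2-b_3=\frac{13}{3}.
\ee
For the $\bf15$ in eq.~\eqref{eq:minspec} the top companions have exactly the gauge charges of those in ref.~\cite{BGRS}. The $\bf21$ needs an additional elementary $\overline{\bf5}\oplus{\bf1}$, which raises each $b_i$ by $1/3$. Anomaly matching can thus be satisfied without spoiling unification.

\section{$SU(6)\times O(2)$ and $SU(7)$: the minimal models\label{sec:MM}}

Table~\ref{tab:cosets} singles out two symmetry breaking patterns,
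\begin{align}
N=6:&\qquad SU(6)\times O(2)\to U(5)\times Z_2,\nonumber\\
N=7:&\qquad SU(7)\to U(6).
\end{align}
The first has the fewest top companions among the models with eleven pNGBs and a stable singlet. The second is minimal among connected, simple groups. We construct them together. In each, the strong sector also has two unbroken $U(1)$ symmetries, with charges $X_1$ and $X_2$.

\subsection{The pNGB sector}

An $SU(N)$ index $I$ runs over the colour values $a=1,2,3$, the weak values $\alpha=4,5$, a value $s$ that is present only for $N=7$, and the vacuum direction $0$. We use the parametrisation, and the normalisation of $f$, of ref.~\cite{BGRS}:
\be
\Sigma^I_J=w^Iw^*_J,\qquad
w=\frac1f\begin{pmatrix}\phi\\\sqrt{f^2-|\phi|^2}\end{pmatrix},\qquad
\phi=\begin{cases}(T,D)&N=6\\(T,D,S)&N=7.\end{cases}
\ee
Writing $\nabla$ for the gauge covariant derivative and $J_\phi=i(\phi^\dag\nabla\phi-\nabla\phi^\dag\phi)$, we have $w^\dag\nabla w=-iJ_\phi/(2f^2)$. The two-derivative Lagrangian is therefore
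\be\label{eq:sigma}
\cL_\sigma=f^2\left(|\nabla w|^2-|w^\dag\nabla w|^2\right)
=|\nabla\phi|^2+\frac{(\partial|\phi|^2)^2}{4(f^2-|\phi|^2)}-\frac{J_\phi^2}{4f^2}.
\ee

For $N=7$ the singlet is complex and is included in eq.~\eqref{eq:sigma}. For $N=6$ it is real and parametrises an $O(2)$ doublet,
\be
u=\big(\cos(S/f_S),\,\sin(S/f_S)\big),
\ee
with kinetic term $f_S^2(\partial u)^2/2$ and $f_S\sim f$. The unbroken $Z_2$ acts as $S\to-S$. In this case the $G$-invariant couplings between $S$ and the other pNGBs start at four derivatives.

\subsection{Matter embeddings}

The massless composite fermions form an antisymmetric tensor $\Psi^{IJ}$, which is an $O(2)$ singlet and has $X_1=1$. Its components $\Psi^{ab}$ are $t^c$. Each elementary fermion is embedded in an $SU(N)$ tensor as in table~\ref{tab:matt}, and mixes linearly, with strength $\lambda$, with an $O(2)$-singlet operator in the conjugate representation. As in ref.~\cite{BGRS}, the quark doublet has two such mixings, and the missing grand unified partners of the elementary fermions are assumed to be removed by high-scale physics that conserves baryon number.

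\begin{table}[t]
\centering
\begin{tabular}{|l|l|cc|rrr|}\hline
Field & Component & $N=6$ & $N=7$ & $X_1$ & $X_2$ & $N_T$\\\hline
$t^c$ (composite) & $\Psi^{ab}$ & 15 & 21 & 1 & 0 & 2\\\hline
$u^c,\ c^c$ & $U^{ab}$ & 15 & 21 & 1 & 0 & 2\\
$q_{(u)}$ & $Q^0_{ab\alpha}$ & 105 & 224 & $-1$ & 0 & $-2$\\
$q_{(d)}$ & $E^{a\alpha}$ & 15 & 21 & 0 & 1 & 1\\
$e^c$ & $E^{45}$ & 15 & 21 & 0 & 1 & 0\\
$\nu^c$ & $R^{00}$ & 21 & 28 & 0 & 1 & 0\\
$d^c$ & $F_{a0}$ & 15 & 21 & 0 & $-1$ & $-1$\\
$l$ & $F_{\alpha0}$ & 15 & 21 & 0 & $-1$ & 0\\
$\chi$ & all $\chi_{IJ}$ except $\chi_{ab}$ & 15 & 21 & $-1$ & 0 & $0,-1$\\\hline
\end{tabular}
\caption{Fermion embeddings and the dimensions of their $SU(N)$ representations. $R$ is symmetric and the other two-index tensors are antisymmetric. $Q$ is traceless and antisymmetric in its lower indices. $N_T$ is the number of upper colour indices minus the number of lower ones.\label{tab:matt}}
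\end{table}

The one large tensor, $Q$, is needed because anomaly matching has changed the $\cZ$ charge of $t^c$. The ${\bf15}_2$ does not occur in the $\bf35$ of $SU(7)$ that generates the top Yukawa coupling in ref.~\cite{BGRS}.

For $N=6$ we add a second mixing of the fields $\chi$, with strengths $\lambda'_\chi$, to the first component of an $O(2)$-doublet operator with the same $SU(6)$ and $U(1)$ charges as $\Psi$. This breaks $O(2)$ explicitly to the same $Z_2$ and gives $S$ a mass.

\subsection{The effective Lagrangian and pNGB potential}

Absorbing each $\lambda$ into the corresponding elementary tensor, and omitting generation indices and order-one coefficients, the symmetries allow
\begin{align}\label{eq:yuk}
\cL\supset{}&f\,Q^L_{IJK}\left(\Psi^{IJ}+\frac{1}{g_\rho}U^{IJ}\right)\Sigma^K_L
+\frac{f}{g_\rho}\left(E^{IJ}+R^{IJ}\right)F_{IK}\Sigma^K_J\nonumber\\
&+f\,\chi_{IJ}\Psi^{IJ}+f\,\chi_{IJ}\Sigma^I_K\Psi^{KJ}+\mbox{h.c.}
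\end{align}
Here $g_\rho\le4\pi$ is the strong sector coupling and the resonance mass is $m_\rho=g_\rho f$. To first order in the pNGBs, $\Sigma^a_0=T^a/f$ and $\Sigma^\alpha_0=D^\alpha/f$. The first line therefore contains
\be\label{eq:SMyuk}
qt^cD,\quad qu^cD,\quad qd^cD^\dag,\quad le^cD^\dag,\quad l\nu^cD,\quad qlT^\dag.
\ee
All SM Yukawa couplings are present, with $y_t\sim\lambda_t$ and the others suppressed by a second mixing. The second line gives Dirac masses $m_\chi\sim\lambda_\chi f$ to every component of $\Psi$ except $t^c$. There is an independent $\lambda_\chi$ for each SM multiplet.

The leading order potential is derived in appendix~\ref{app:V}. It has the form
\be\label{eq:V}
V=m_D^2|D|^2+\lambda_D|D|^4+m_T^2|T|^2+\lambda_T|T|^4+\lambda_{TD}|T|^2|D|^2
+\sigma\left(m_S^2+\kappa|D|^2+\kappa_T|T|^2\right),
\ee
where $\sigma=|S|^2$ for $N=7$, and $\sigma=f_S^2[1-\cos(S/f_S)]\approx S^2/2$ for $N=6$. The three squared masses are independent combinations of the mixings, and for $N=6$ so are $\kappa$ and $\kappa_T$. For suitable signs of the unknown strong sector coefficients all quartic couplings are positive. If also $m_D^2<0<m_T^2,m_S^2$, every term containing $T$ or $S$ is non-negative. The global minimum then has $T=S=0$ and $v^2=-m_D^2/\lambda_D$, and the usual tuning of $m_D^2$ gives $v\ll f$.

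Unlike in ref.~\cite{BGRS}, the top quark contributes to $\lambda_D$ at order $g_\rho^2\lambda_t^2/(16\pi^2)$. For large $g_\rho$ the observed Higgs mass therefore needs a further cancellation, or a small coefficient, at the level of a few to ten per cent.

\section{Dark matter\label{sec:DM}}

\subsection{Dark matter stability}

Define $N_S$ in the same way as $N_T$, counting indices equal to $s$. For every tensor in table~\ref{tab:matt}, and for $\Sigma$, the number of upper minus lower indices is $2(X_1+X_2)$. Hence $N_T$ and $N_S$ are combinations of $SU(N)$ generators with $X_1+X_2$, and are symmetries of the strong sector.

The most general unbroken charge that commutes with the SM and vanishes on $D$ is $x_TN_T+x_SN_S+x_1X_1+x_2X_2$. An elementary field with a single embedding can always be assigned the appropriate charge. The two embeddings of $q$ agree only if
\be
3x_T+x_1+x_2=0.
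\ee
The solutions are spanned by $N_S$, when it exists, and
\be
B=\frac13N_T-X_1,\qquad\qquad L=N_T-2X_1-X_2.
\ee
Table~\ref{tab:matt} shows that $B$ and $L$ take their usual values on all SM fermions. The proton is therefore stable, and a Majorana mass for $\nu^c$ can break $L$ without affecting $B$ or $N_S$. The fields $\chi$ have $B=2/3$ or $1$, which forbids bare mass terms between them and any other light elementary fermion.

For $N=7$ no SM field carries $N_S$, so $S$ is stable if it is lighter than the top companions with an $s$ index. For $N=6$ the reflection is preserved by all mixings and $S$ is the only odd state below $m_\rho$, so it is again stable.

In ref.~\cite{BGRS} the singlet is instead stabilised by baryon triality, which a real field cannot carry. Here the triplet has $B=1/3$ and $L=1$. It is a leptoquark, and does not need to decay to dark matter.

\subsection{Experimental limits}

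We assume a standard thermal history and use two published inputs. The observed relic density requires an $s$-wave cross section $\sigma v\approx2.2\times10^{-26}\mbox{ cm}^3\mbox{s}^{-1}$ for a real scalar~\cite{Steigman}, and twice this for a complex one. We write the complex value as
\be\label{eq:M0}
\sigma v=\frac{1}{16\pi M_0^2},\qquad\qquad M_0=2.3\TeV,
\ee
and take the fraction of dark matter made of singlets, $\xi\le1$, to scale as $1/\sigma v$.

The LZ limit~\cite{LZ} on scattering through Higgs exchange is $|\kappa|\lesssim10\,(m_S/30\TeV)^{3/2}$ for $\xi=1$ and $m_S>1$~TeV~\cite{EH}. With the normalisation of eq.~\eqref{eq:V} it is the same for real and complex singlets, so
\be\label{eq:LZ}
\xi\kappa^2\lesssim\frac{m_S^3}{M_0^2m_0},\qquad\qquad m_0=51\TeV.
\ee

For the range of validity of the effective theory we adopt the criterion of ref.~\cite{BGRS}, $m_\chi/f\lesssim g_\rho/3$. The estimate $\kappa\sim0.02(m_\chi/f)^4$ given there is then at most about six, and we accordingly take
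\be\label{eq:valid}
\frac{m_\chi}{f}\le r\equiv\frac{4\pi}{3},\qquad\qquad|\kappa|,|\kappa_T|\le\kappa_{\max}\equiv2\pi.
\ee

\subsubsection{The $SU(6)\times O(2)$ model}

Since the singlet need not be lighter than the triplet, it can annihilate to triplet pairs, as in refs.~\cite{CKLR,DEramo}. This channel does not contribute to direct detection at tree level. For $m_T<m_S<m_\chi$ the contact interactions in eq.~\eqref{eq:V} give
\be
\sigma v=\frac{2\kappa^2+3\beta\kappa_T^2}{32\pi m_S^2},\qquad\qquad\beta=\sqrt{1-\frac{m_T^2}{m_S^2}},
\ee
so that $\xi=1$ when $2\kappa^2+3\beta\kappa_T^2=m_S^2/M_0^2$.

No hierarchy between the two couplings is needed. For example, $\kappa=\kappa_T$ and $m_T=m_S/2$ give $\kappa=m_S/(4.9\TeV)$. Eqs.~\eqref{eq:LZ} and \eqref{eq:valid} are then satisfied for
\be
11\TeV\lesssim m_S\lesssim31\TeV,
\ee
and lighter singlets are allowed when $\kappa<\kappa_T$. The model with eleven pNGBs therefore has viable dark matter. As both couplings are dimensionless, this gives no new bound on $f$.

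\subsubsection{The $SU(7)$ model and the upper bound on $f$}

As in ref.~\cite{BGRS}, we take $S$ to be the lightest exotic state, to lie above the Higgs resonance, and to freeze out without assistance from nearly degenerate states. The terms in eq.~\eqref{eq:sigma} that couple it to the Higgs are
\be\label{eq:portal}
\cL\supset\frac{1}{2f^2}\,\partial_\mu|D|^2\,\partial^\mu|S|^2-\frac{1}{2f^2}\,J_D\cdot J_S.
\ee
The first term contributes $s/(2f^2)$ to the amplitude for $SS^\dag\to DD^\dag$, but is negligible at the momentum transfers of direct detection. For $m_S\gg m_h$, setting $s=4m_S^2$,
\be\label{eq:amp}
\sigma v=\frac{|\cM|^2}{16\pi m_S^2},\qquad\qquad\cM=\frac{2\eta m_S^2}{f^2}-\kappa.
\ee
At leading order $\eta=1$. We keep $\eta\ge1$ as a parameter to track a possible enhancement from higher orders.

The other channels are small. The second term in eq.~\eqref{eq:portal} is $p$-wave, and its cross section relative to the first is $v_{\rm rel}^2/12$, about 2\% at freeze-out. Annihilation to fermion pairs is $p$-wave or helicity suppressed. Final states with transverse gauge bosons or three particles cost a loop or phase-space factor. Semi-annihilation is forbidden by $N_S$, and $B$ forbids any Yukawa coupling between $S$, a SM fermion and a top companion.

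Consider first $m_S>1$~TeV\@. Eqs.~\eqref{eq:M0} and \eqref{eq:amp} give $\xi=m_S^2/(M_0|\cM|)^2$. The conditions $\xi\le1$ and \eqref{eq:LZ} become
\be
|\cM|\ge\frac{m_S}{M_0},\qquad\qquad|\kappa|\le|\cM|\sqrt{\frac{m_S}{m_0}}.
\ee
For either sign of $\kappa$ we have $2\eta m_S^2/f^2\ge|\cM|-|\kappa|$. Bounding $|\kappa|$ by direct detection, and then by $\kappa_{\max}$, yields
\begin{align}
f^2&\le\frac{2\eta M_0m_S}{1-\sqrt{m_S/m_0}}&&\mbox{for }m_S<m_0,\label{eq:b1}\\
f^2&\le\frac{2\eta M_0m_S^2}{m_S-\kappa_{\max}M_0}&&\mbox{for }m_S>\kappa_{\max}M_0=14.45\TeV.\label{eq:b2}
\end{align}
The same inequality, together with $m_S<m_\chi\le rf$, bounds the mass:
\be
m_S\le m_{\max}\equiv M_0\left(2\eta r^2+\kappa_{\max}\right).
\ee

Now split the mass range at 18~TeV\@. The right-hand side of eq.~\eqref{eq:b1} increases with $m_S$, so below the split $f\le14.3\sqrt\eta$~TeV\@. The right-hand side of eq.~\eqref{eq:b2} is convex, so above the split it is largest at an endpoint. At 18~TeV it gives $f\le20.5\sqrt\eta$~TeV, and at $m_{\max}$ it gives $f\le m_{\max}/r$. The last of these three values is the largest, and hence
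\be\label{eq:fbound}
f\lesssim M_0\left(2\eta r+\frac{\kappa_{\max}}{r}\right)=(19.3\,\eta+3.5)\TeV.
\ee

Lighter singlets do not evade this bound. If $m_S<1$~TeV and $f$ violates eq.~\eqref{eq:fbound}, the derivative coupling supplies less than about 1\% of the required amplitude. The model then reduces to the ordinary complex Higgs portal, which is excluded in this range away from the resonance~\cite{EH}.

At leading order we conclude that
\be
f\lesssim23\TeV,
\ee
whether the singlet makes up all of the dark matter or only part of it.

The main uncertainty is $\eta$. Resonant annihilation through the strong sector does not occur, because $m_S<m_\chi\lesssim m_\rho/3$ implies $s/m_\rho^2\lesssim4/9$, but order-one corrections are possible at the largest masses. Taking $\eta=2$, which quadruples the derivative contribution to the cross section, gives $f\lesssim42$~TeV\@. To reach $f=100$~TeV one would need $\eta\approx5$.

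The other inputs matter less. Reducing $m_0$ to 26~TeV, the weakest mass limit found for the complex Higgs portal at next-to-leading order in ref.~\cite{EH}, changes $14.3$ to $22.2$ above and leaves eq.~\eqref{eq:fbound} intact. Doubling $\kappa_{\max}$ instead, and moving the split to 35~TeV, gives $f\lesssim31$~TeV for $\eta=1$.

The range that remains is not empty. For $\kappa\approx0$ the observed abundance is obtained at $m_S=f^2/(2M_0)$, which is 22~TeV for $f=10$~TeV\@. This is compatible with top companions at 30--40~TeV if $g_\rho$ is close to $4\pi$.

There is a direct detection signal even for $\kappa=0$. In the electroweak vacuum $J_D^\mu=-g_Zv^2Z^\mu/2$, where $g_Z$ is the $Z$ coupling, so eq.~\eqref{eq:portal} gives $S$ an effective weak charge $T_3=v^2/(4f^2)$. The resulting cross section on neutrons is
\be
\sigma_n=\frac{G_F^2m_n^2}{2\pi}(2T_3)^2=\frac{m_n^2}{16\pi f^4}\approx7\times10^{-46}\mbox{ cm}^2\left(\frac{10\TeV}{f}\right)^4.
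\ee
Its interference with Higgs exchange cancels between $S$ and $S^\dag$, so omitting it from eq.~\eqref{eq:LZ} was conservative. Protons barely contribute, and the equivalent cross section per nucleon in xenon is about $0.3\,\sigma_n$. The limit behind eq.~\eqref{eq:LZ} is roughly $3\times10^{-47}(m_S/\mbox{TeV})\mbox{ cm}^2$, so the point above lies a factor of about three below it.

\section{Exotic state phenomenology\label{sec:ES}}

It remains to check that no other exotic state is stable. The triplet decays through the last coupling in eq.~\eqref{eq:SMyuk}, mainly to $t\tau$ and $b\nu_\tau$. If left- and right-handed mixings are comparable this coupling is $y_T\sim\sqrt{y_by_\tau}\sim10^{-2}$, and
\be
\Gamma_T=\frac{|y_T|^2}{8\pi}m_T\sim0.02\mbox{ GeV}\left(\frac{m_T}{5\TeV}\right).
\ee
The decay is prompt, unlike that in refs.~\cite{BGRS,BCGS}, and keeps the triplet in equilibrium while the singlet freezes out. The difference is due to our choice of baryon number, and is not a consequence of anomaly matching. Rare processes mediated by such a leptoquark are suppressed by partial compositeness~\cite{Gripaios}.

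We label each top companion by its component of $\Psi$. The first and last terms in eq.~\eqref{eq:yuk} generate
\be\label{eq:chain1}
\Psi^{a0}\to t^cT^\dag,\qquad
\Psi^{a\alpha}\to\bar q\,T^\dag,\qquad
\Psi^{\alpha0}\to\Psi^{a\alpha}T^\dag,\qquad
\Psi^{45}\to\Psi^{\alpha0}D
\ee
and, for $N=7$,
\be\label{eq:chain2}
\Psi^{as}\to S\,t^cT^\dag,\qquad
\Psi^{\alpha s}\to\Psi^{as}D\,T^\dag,\qquad
\Psi^{s0}\to\Psi^{\alpha s}D^\dag.
\ee
The masses are independent, and we order them so that each parent is heavier than the top companion or singlet it produces. Every step then involves at most one virtual triplet and four final-state particles.

The slowest are the first two decays in eq.~\eqref{eq:chain2}, when the triplet is off shell. For an energy release $\Delta$, dimensional analysis with a four-body phase-space factor of order $10^{-9}$ gives the rough estimate
\be
\Gamma\sim10^{-9}\,\frac{|\lambda_\chi y_T|^2\Delta^7}{f^2m_T^4}.
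\ee
For $\lambda_\chi=3$, $f=10$~TeV, $m_T=30$~TeV and $\Delta=2$~TeV the lifetime is of order $10^{-9}$~s, so these states disappear long before nucleosynthesis.

\section{Conclusion\label{sec:CO}}

The coset spaces of unified composite Higgs models with a single Higgs multiplet can be classified completely. A stable singlet first appears with eleven pNGBs. Anomaly matching then selects $SU(6)\times O(2)\to U(5)\times Z_2$ as the pattern with the fewest top companions, and we have shown that it accommodates the SM Yukawa couplings, proton stability and thermal dark matter.

The same conditions rule out the composite fermion spectrum previously used for $SU(7)/SU(6)\times U(1)$. Its smallest replacement is a complete $\bf21$, with eighteen top companions. If the singlet of that model is the lightest exotic state and freezes out in the standard way, $f$ is at most about 23~TeV at leading order, and about 40~TeV allowing for large corrections. Together with the flavour bound $f\gtrsim10$~TeV this leaves a narrow range, whose lower end is within reach of direct detection.

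The classification and the fermion counting are exact under the assumptions of section~\ref{sec:GF}. The models, like that of ref.~\cite{BGRS}, are effective theories with unknown order-one coefficients. Anomaly matching is necessary for an underlying strong sector to exist, but we have not exhibited one. Finding gauge dynamics that realises either pattern remains an open problem.

\appendix

\section{Classification of the coset spaces\label{app:class}}

Let $\fr g$ and $\fr h$ be the Lie algebras of $G$ and $H$. We discard the largest ideal of $\fr g$ contained in $\fr h$, which acts trivially on the pNGBs and can be restored as a common factor of $G'$ and $H'$. Using an invariant inner product, write $\fr g=\fr h\oplus\fr m$. The kernel of the action of $\fr h$ on $\fr m$ is an ideal of $\fr g$, so it vanishes and $\fr h\subset\fr{so}(\fr m)$. By assumption $\fr m=W_5\oplus\fr m_0$, where $W_5$ has complexification ${\bf5}\oplus\overline{\bf5}$ and $\fr m_0$ consists of $SU(5)$ singlets.

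\paragraph{The unbroken algebra.}
Under $SU(5)$ the complexification of $\fr{so}(\fr m)=\Lambda^2\fr m$ is
\be
{\bf24}\oplus{\bf10}\oplus\overline{\bf10}\oplus\left[({\bf5}\oplus\overline{\bf5})\otimes\fr m_0^{\mathbb C}\right]\oplus\mbox{singlets}.
\ee
The subalgebra $\fr h^{\mathbb C}$ is a submodule that is invariant under complex conjugation. It therefore consists of the $\bf24$, possibly ${\bf10}\oplus\overline{\bf10}$, some singlets, and $({\bf5}\otimes{\cal E})\oplus(\overline{\bf5}\otimes\overline{\cal E})$ for some subspace ${\cal E}\subset\fr m_0^{\mathbb C}$. Let $\fr h_1$ be the real subalgebra generated by the non-singlet components. The singlets preserve each of these components, so $\fr h_1$ is an ideal and $\fr h=\fr h_1\oplus\fr h'$.

For $x,x'\in W_5^{\mathbb C}$ and $e,e'\in\fr m_0^{\mathbb C}$ the bracket is
\be\label{eq:bracket}
[x\wedge e,\,x'\wedge e']=-(e\cdot e')\,x\wedge x'-(x\cdot x')\,e\wedge e',
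\ee
where the dot is the complex bilinear extension of the inner product. There are two cases.

Suppose that ${\bf10}\oplus\overline{\bf10}$ is present. It generates $\fr{so}(W_5)=\fr{so}(10)$, which acts irreducibly on ${\bf5}\oplus\overline{\bf5}$, and so ${\cal E}=\overline{\cal E}$. Eq.~\eqref{eq:bracket} then shows that $\fr h_1=\fr{so}(n)$, acting on $W=W_5\oplus({\cal E}\cap\fr m_0)$, with $n=10+\dim{\cal E}$.

Suppose that it is absent. For $x,x'\in{\bf5}$ we have $x\cdot x'=0$ and $x\wedge x'\in{\bf10}$, so eq.~\eqref{eq:bracket} forces $e\cdot e'=0$ for all $e,e'\in{\cal E}$. Hence ${\cal U}={\bf5}\oplus\overline{\cal E}$ is an isotropic subspace and ${\cal U}\wedge\overline{\cal U}\cong\fr{gl}({\cal U})$. The spaces ${\bf5}\otimes{\cal E}$ and $\overline{\bf5}\otimes\overline{\cal E}$ are its two off-diagonal blocks, and together with the $\bf24$ they generate $\fr{sl}({\cal U})$. Thus $\fr h_1=\fr{su}(n)$ with $n=5+\dim{\cal E}$. It acts as the fundamental on the real space $W$ whose complexification is ${\cal U}\oplus\overline{\cal U}$.

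In both cases $\fr h_1$ acts trivially on the orthogonal complement, $\fr m_1$, of $W$ in $\fr m$.

\paragraph{The full algebra.}
The centraliser of $\fr h_1$ in $\fr g$ is $\fr c=\fr h'\oplus\fr m_1$. Hence $\fr k=\fr h_1\oplus\fr c$ is a subalgebra, $\fr g=\fr k\oplus W$ and $[\fr k,W]\subset W$. For these values of $n$, $W$ does not occur in $W\otimes W$, so $\fr k_1\equiv[W,W]\subset\fr k$. It follows that $\fr g_1=\fr k_1\oplus W$ is an ideal, and we write $\fr g=\fr g_1\oplus\fr g'$.

Now $\fr k=\fr k_1\oplus\fr g'$ is a sum of ideals, and $\fr g'$ acts trivially on $W$. The simple ideal $\fr h_1$ does not, so it lies in $\fr k_1$. Moreover $\fr k_1$ acts faithfully on $W$, since an element that acts trivially is orthogonal to $[W,W]$. Therefore $(\fr g_1,\fr k_1)$ is a compact symmetric pair, and $\fr k_1$ is $\fr h_1$ plus a subalgebra of its centraliser in $\fr{so}(W)$. That is, $\fr k_1$ is $\fr{so}(n)$, $\fr{su}(n)$ or $\fr u(n)$.

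These algebras act transitively on the unit sphere in $W$, so the symmetric space has rank one. The compact rank-one symmetric spaces are, locally, the spheres, the complex and quaternionic projective spaces and the Cayley plane~\cite{Helgason}. Comparing isotropy algebras leaves
\be
(\fr g_1,\fr k_1)=\big(\fr{so}(n+1),\fr{so}(n)\big)\quad\mbox{or}\quad\big(\fr{su}(n+1),\fr u(n)\big).
\ee
In the first case $\fr h'\subset\fr c=\fr g'$, and in the second $\fr h'\subset\fr c=\fr u(1)_\cZ\oplus\fr g'$. This proves eq.~\eqref{eq:class}.

\paragraph{At most twelve pNGBs.}
In the orthogonal family $n=10,11,12$. In the unitary family with $\cZ$ unbroken $n=5,6$. In both, $G'/H'$ has dimension at most two, so it is locally a point, a circle, a two-torus or a two-sphere. If $\cZ$ is broken there are at least $2n+1$ pNGBs, so $n=5$. The space $\fr c/\fr h'$ then has dimension one or two and contains the invariant vector $\cZ$, so $\fr h'$ acts trivially on it. It is therefore a compact Lie algebra of dimension at most two, and hence abelian. This gives $SU(6)/SU(5)$ and its variants, with or without an extra circle, and completes table~\ref{tab:cosets}.

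\section{The pNGB potential\label{app:V}}

We use the spurion method and power counting of ref.~\cite{BGRS}, at quadratic order in the mixings. We neglect the small mixings of the lighter fermions, and all $c$'s below are unknown, order-one coefficients. Define $P_0=f^2\Sigma^0_0=f^2-|\phi|^2$.

Because $\Sigma$ has rank one, a set of antisymmetric indices can be contracted with at most one factor of $w$. A top companion multiplet therefore gives a single field-dependent invariant, $P_\chi$, which is the sum of $f^2(\Sigma^I_I+\Sigma^J_J)$ over its components $(IJ)$:
\begin{align}
P_{a\alpha}&=2|T|^2+3|D|^2,&P_{45}&=|D|^2,&P_{a0}&=|T|^2+3P_0,&P_{\alpha0}&=|D|^2+2P_0,\nonumber\\
P_{as}&=|T|^2+3|S|^2,&P_{\alpha s}&=|D|^2+2|S|^2,&P_{s0}&=|S|^2+P_0.
\end{align}
The second line is present only for $N=7$.

For $Q$ one factor of $\Sigma$ can be inserted on the lower indices, on the upper index, or on both. Contracting an upper with a lower index through $\Sigma$ gives nothing new, again because $\Sigma$ has rank one. Summing over the six components of $q$ gives the invariants $P_t=4|T|^2+3|D|^2$, $P_0$ and $P_tP_0$. The gauge contribution is the one found in ref.~\cite{BGRS}. Altogether,
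\begin{align}\label{eq:Vfull}
V=\frac{g_\rho^2}{16\pi^2}\Big[&c_\chi f^2\sum_\chi|\lambda_\chi|^2P_\chi
+|\lambda_t|^2\left(c_1f^2P_t+c_2f^2P_0+c_3P_tP_0\right)\nonumber\\
&+c_1^Af^2\left(4g_3^2|T|^2+\tfrac94g_2^2|D|^2\right)
+c_2^A\left(g_3^2|T|^4+\tfrac34g_2^2|D|^4\right)\Big].
\end{align}

The polynomials $P_{a\alpha}$, $P_{45}$ and $P_{as}$ are linearly independent, so the squared masses can be adjusted separately. If the $\lambda_\chi$ are all equal then $\sum_\chi P_\chi=(N-1)f^2-2|T|^2$, and the top companions contribute only to the triplet mass. For $N=7$ and $c_\chi<0$, approximately equal mixings therefore favour $m_S<m_T$. All quartic terms in eq.~\eqref{eq:Vfull} are positive when $c_3<0<c_2^A$, and
\be
\lambda_D=\frac{g_\rho^2}{16\pi^2}\left(\frac34c_2^Ag_2^2-3c_3|\lambda_t|^2\right).
\ee
For $N=7$ the portal coupling $\kappa$ also receives the contribution of order $\lambda_\chi^4/(16\pi^2)$ that was used in eq.~\eqref{eq:valid}.

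For $N=6$, the correlator of the $O(2)$-singlet operator with the first component of the doublet is proportional to $u_1=\cos(S/f_S)$. To first order in $\lambda'_\chi$, with real mixings, this adds
\be
\delta V=\frac{g_\rho^2f^2}{16\pi^2}\cos\left(\frac{S}{f_S}\right)\sum_\chi\lambda_\chi\lambda'_\chi\left(c'_0d_\chi f^2+c'_1P_\chi\right),
\ee
where $d_\chi$ is the number of components of $\chi$. Absorbing its value at $S=0$ into the other terms gives the last term of eq.~\eqref{eq:V}. The coefficients of $(f^2,|T|^2,|D|^2)$ for the multiplets $a\alpha$, $45$ and $a0$ are
\be
(6c'_0,\,2c'_1,\,3c'_1),\qquad(c'_0,\,0,\,c'_1),\qquad(3c'_0+3c'_1,\,-2c'_1,\,-3c'_1).
\ee
These are linearly independent unless $c'_1(3c'_0+c'_1)=0$. Hence $m_S^2$, $\kappa$ and $\kappa_T$ are generically independent. The two couplings are of order $g_\rho^2\lambda_\chi\lambda'_\chi f^2/(16\pi^2f_S^2)$ times the multiplicities above, which covers the values used in section~\ref{sec:DM}.

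\end{document}
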